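\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\restr}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex \vrule height 0.13ex depth 0pt width 1.3ex}}

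\title[Short proofs in a rough Riemannian setting]{Short proofs of two rectifiability criteria in a rough Riemannian setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rectifiability of a measure can be detected by its densities and by the principal values of its Riesz transform. Casey, Goering, Toro and Wilson proved that both criteria remain valid when balls are replaced by ellipses $a+\Lambda(a)B(0,r)$, with no continuity assumption on $\Lambda$. We give short proofs of their two characterizations.

For densities, it is enough to replace $\Lambda(a)$ by a rational matrix. For principal values, Fubini's theorem applied to one random kernel gives an exceptional set that works for all kernels at once. The converse follows from a trace inequality and an induction on dyadic scales, which also reprove the theorem of Mattila and Preiss that symmetric tangent measures are flat.
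\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two classical ways to recognize a rectifiable measure from its behavior at typical points. The first is the existence of densities. It goes back to Besicovitch \cite{Bes38}, was developed by Marstrand \cite{Mar61,Mar64} and Mattila \cite{Mat75}, and was established for general measures by Preiss \cite{Pre87}. The second is the existence of principal values of the Riesz transform. It is due to Mattila \cite{Mat95a} in the plane and to Mattila and Preiss \cite{MP95} in general; see also \cite{Tol08}.

Casey, Goering, Toro and Wilson \cite{CGTW} extended both criteria to the ellipses
$$
B_{\Lambda}(a,r)=a+\Lambda(a)B(0,r),\qquad \Lambda:\R^n\to GL(n,\R).
$$
We give shorter proofs of their main results, Theorems \ref{t:density}, \ref{t:exist}, \ref{t:flat} and \ref{t:pv} below, which carry the same numbers as in \cite{CGTW}. No lemma of \cite{CGTW} is used. Beyond basic measure theory we quote only Theorems \ref{t:preiss}, \ref{t:hered}, \ref{t:blowup} and \ref{t:fixedkernel}, all of which concern Euclidean balls or a single kernel.

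Throughout, $1\le m\le n$ are integers and $\Lambda$ is an arbitrary map, which need not be measurable. The notation for tangent measures is recalled in Section \ref{s:prelim}.

\subsection{Densities and rectifiability}

The upper and lower $\Lambda$-densities of a Radon measure $\mu$ are
$$
\theta^{m,*}_{\Lambda}(\mu,a)=\limsup_{r\downarrow0}\frac{\mu(B_\Lambda(a,r))}{r^m},\qquad
\theta^{m}_{\Lambda,*}(\mu,a)=\liminf_{r\downarrow0}\frac{\mu(B_\Lambda(a,r))}{r^m}.
$$
We write $\theta^m_\Lambda(\mu,a)$ when they agree, and omit $\Lambda$ when $\Lambda\equiv\Id$. Each of them is positive, or finite, exactly when its Euclidean counterpart is. The Euclidean result is the following.

\begin{theorem}[{\cite[Corollary 5.5 and Theorem 5.6]{Pre87}}]\label{t:preiss}
There is $\delta_n>0$ with the following property. Let $\mu$ be a Radon measure on $\R^n$ with $0<\theta^m_*(\mu,a)<\infty$ for $\mu$-a.e.\ $a$. Each of the following conditions implies that $\mu$ is $m$-rectifiable.
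\begin{enumerate}[(a)]
\item $\theta^{m,*}(\mu,a)<(1+\delta_n)\,\theta^m_*(\mu,a)$ for $\mu$-a.e.\ $a$.
\item $\Tan(\mu,a)\subset\cM_n$ for $\mu$-a.e.\ $a$.
\end{enumerate}
\end{theorem}

As in \cite{CGTW}, we take this theorem as given. Pigati \cite{Pig26} has recently simplified the proof of (a). The first main theorem is its analogue for ellipses, with the same constant.

\begin{theorem}\label{t:density}
Let $\mu$ be a Radon measure on $\R^n$ with $\theta^m_*(\mu,a)>0$ for $\mu$-a.e.\ $a$, and let $\Lambda:\R^n\to GL(n,\R)$. Each of the following conditions holds for $\mu$-a.e.\ $a$ if and only if $\mu$ is $m$-rectifiable.
\begin{enumerate}[(i)]
\item $\theta^m_\Lambda(\mu,a)$ exists and lies in $(0,\infty)$.
\item $\theta^m_*(\mu,a)<\infty$ and $\Tan_\Lambda(\mu,a)\subset\cM_{n,m}$.
\item $\theta^m_*(\mu,a)<\infty$ and $\Tan_\Lambda(\mu,a)\subset\cM_{n}$.
\item $\theta^{m,*}_\Lambda(\mu,a)<(1+\delta_n)\,\theta^m_{\Lambda,*}(\mu,a)$.
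\end{enumerate}
\end{theorem}

\begin{remark}
Condition (ii) is printed in \cite{CGTW} without the requirement $\theta^m_*(\mu,a)<\infty$. This requirement cannot be dropped, even for $\Lambda\equiv\Id$. Preiss \cite[Example 5.9]{Pre87} constructs a singular measure on a line whose tangent measures at almost every point are all multiples of Lebesgue measure. It satisfies $\theta^1_*=\infty$ and $\Tan\subset\cM_{n,1}$ almost everywhere, but it is not absolutely continuous with respect to $\cH^1$, so it is not $1$-rectifiable.
\end{remark}

\begin{remark}
The strict inequality in (iv) forces both densities to be positive and finite. It is therefore the same as the condition $\theta^{m,*}_\Lambda/\theta^m_{\Lambda,*}-1<\delta_n$ of \cite{CGTW}.
\end{remark}

There are two proofs in \cite{CGTW} that densities imply rectifiability. One goes through uniform measures. The other, based on a suggestion of Kirchheim, cuts $\mu$ into pieces on which $\Lambda$ is nearly constant \cite[Theorem 4.3]{CGTW}. Our proof is a reduced form of the second, and the idea of freezing the matrix comes from there. The change is that our pieces are defined by $\mu$ alone. Since (iv) is an open condition on the matrix, it holds at each point for some rational matrix. This removes the covering of $GL(n,\R)$, the exhaustion of the density gap, and any question about the measurability of $\Lambda$.

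\subsection{Principal values and rectifiability}

For a fixed smooth odd kernel, principal values exist almost everywhere on a rectifiable measure. When the kernel depends on the point, one needs an exceptional set that does not depend on the kernel.

\begin{theorem}\label{t:exist}
Let $\mu$ be a finite $m$-rectifiable measure on $\R^n$, and let $M=2n+4$. There is a set $A$ with $\mu(\R^n\setminus A)=0$ such that
$$
\lim_{\epsilon\downarrow0}\int_{\|y-x\|\ge\epsilon}K(y-x)\,d\mu(y)
$$
exists in $\R^n$ for every $x\in A$, every norm $\|\cdot\|$, and every odd kernel $K\in C^M(\R^n\setminus\{0\};\R^n)$ that is homogeneous of degree $-m$. The limit does not depend on the norm.
\end{theorem}

For the converse, put
$$
K_x(z)=\frac{\Lambda(x)^{-1}z}{|\Lambda(x)^{-1}z|^{m+1}},\qquad \|z\|_x=|\Lambda(x)^{-1}z|,
$$
and consider the following two conditions at a point $x$:
\begin{gather}
\lim_{\epsilon\downarrow0}\int_{\|y-x\|_x\ge\epsilon}K_x(y-x)\,d\mu(y)\quad\text{exists in }\R^n,\label{e:pv}\\
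\lim_{\epsilon\downarrow0}\int_{\epsilon r\le\|y-x\|_x\le\epsilon R}K_x(y-x)\,d\mu(y)=0\quad\text{for all }0<r<R<\infty.\label{e:annuli}
\end{gather}

\begin{theorem}\label{t:flat}
Let $\mu$ be a finite Borel measure on $\R^n$ and let $\Lambda:\R^n\to GL(n,\R)$. Suppose that at $\mu$-a.e.\ $x$ we have $\theta^m_*(\mu,x)>0$ and either \eqref{e:pv} or \eqref{e:annuli}. Then $\Tan(\mu,x)\subset\cM_n$ for $\mu$-a.e.\ $x$.
\end{theorem}

Together these give the second characterization.

\begin{theorem}\label{t:pv}
Let $\mu$ be a finite Radon measure on $\R^n$ with $0<\theta^m_*(\mu,x)<\infty$ for $\mu$-a.e.\ $x$, and let $\Lambda:\R^n\to GL(n,\R)$. The following are equivalent.
\begin{enumerate}
\item $\mu$ is $m$-rectifiable.
\item Condition \eqref{e:pv} holds for $\mu$-a.e.\ $x$.
\item Condition \eqref{e:annuli} holds for $\mu$-a.e.\ $x$.
\end{enumerate}
\end{theorem}

In \cite{CGTW}, Theorem \ref{t:exist} is proved by expanding $K$ in spherical harmonics, following \cite{MT99,Pul22}. The series is summed using $L^2$ and weak-type bounds on Lipschitz graphs, and the change of norm uses centered $\alpha$- and $\beta$-numbers. We also expand $K$, but we estimate no operator. We apply the fixed-kernel theorem to a random kernel, and write a multiple of $K$ as the difference of two of its good realizations. This is an elementary relative of Steinhaus's theorem on difference sets, and of the fact that a measurable linear subspace of full Gaussian measure contains the Cameron--Martin space \cite[Chapter 2]{Bog98}. We have not seen it used for principal values. The change of norm is then read off the tangent plane.

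Theorem \ref{t:flat} is proved in \cite{CGTW} by showing that $\Lambda$-tangents are symmetric, and then combining the structure theory of symmetric measures from \cite{MP95} with Preiss's connectedness theorem for $d$-cones. We keep the first step and replace the rest by a complete direct argument. Its ingredients have the following sources.
\begin{itemize}
\item Lemma \ref{l:trace} is a version of the Mattila--Preiss expansion at infinity; compare \cite[Lemmas 4.2 and 4.3]{JNT18}. Our choice of weight makes doubling scales unnecessary.
\item Lemma \ref{l:drop} combines Marstrand's dimension reduction \cite{Mar64} with the analyticity of Gaussian convolutions, used by Kirchheim and Preiss \cite{KP02}; see also \cite[Section 4]{JNT18}.
\item Proposition \ref{p:flat} follows the stopping-scale idea of \cite[Theorem 2.6]{Pre87}. It tracks only the doubling ratio, so no distance to a cone of measures is needed.
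\end{itemize}

The application to layer potentials in \cite[Theorem 1.9]{CGTW} is deduced there from Theorems \ref{t:exist} and \ref{t:pv} by estimates for the fundamental solution. We do not revisit that deduction.

\section{Background and preliminaries}\label{s:prelim}

\subsection{Tangent measures and growth}

Balls $B(x,r)$ are closed, and $B_r=B(0,r)$. We write $T[\mu]$ for the image of $\mu$ under a map $T$, and put $T_{a,r}(y)=(y-a)/r$. The set $\Tan(\mu,a)$ consists of the nonzero Radon measures that are weak-$*$ limits of $c_iT_{a,r_i}[\mu]$ with $c_i>0$ and $r_i\to0$. The flat measures are
$$
\cM_{n,d}=\{c\,\cH^d\restr V: c>0,\ V\text{ a linear subspace of dimension }d\},\qquad
\cM_n=\bigcup_{d=0}^n\cM_{n,d}.
$$
Recall that if $\mu_i\wto\nu$, then $\int g\,d\mu_i\to\int g\,d\nu$ for every bounded, compactly supported Borel function $g$ that is continuous $\nu$-a.e.

Call a family $\cT$ of measures \emph{hereditary} if $T_{x,1}[\nu]\in\cT$ and $\Tan(\nu,x)\subset\cT$ whenever $\nu\in\cT$ and $x\in\spt\nu$.

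\begin{theorem}[{\cite[Theorem 2.12]{Pre87}, \cite[Theorem 14.16]{Mat95b}}]\label{t:hered}
If $\mu$ is a Radon measure on $\R^n$, then $\Tan(\mu,a)$ is hereditary for $\mu$-a.e.\ $a$.
\end{theorem}

A measure $\nu$ has \emph{growth $\tau$} if $\nu(B_R)\le CR^\tau$ for some $C$ and all $R\ge1$. It has \emph{polynomial growth} if this holds for some $\tau>0$. Suppose that $\sigma$ is a Radon measure, $r_i\to0$, $R_i\to\infty$, and
\begin{equation}\label{e:compact}
0<\sigma(B(x,Rr_i))\le CR^\tau\sigma(B(x,r_i))\qquad\text{for }1\le R\le R_i.
\end{equation}
By weak-$*$ compactness, a subsequence of $T_{x,r_i}[\sigma]/\sigma(B(x,r_i))$ converges. The limit gives $B_1$ mass at least $1$, so it is an element of $\Tan(\sigma,x)$, and it has growth $\tau$.

\begin{lemma}\label{l:poly}
If $\sigma$ is a Radon measure and $\theta^s_*(\sigma,x)>0$ for some $s>0$, then $\Tan(\sigma,x)$ contains a measure of polynomial growth.
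\end{lemma}

\begin{proof}
The function $f(r)=r^{-s-1}\sigma(B(x,r))$ tends to infinity as $r\to0$ and is bounded on each interval $[1/i,1]$. Choose $r_i\in[1/i,1]$ with $f(r_i)\ge\frac12\sup_{[1/i,1]}f$. Then $f(r_i)\to\infty$, so $r_i\to0$, and \eqref{e:compact} holds with $C=2$, $\tau=s+1$ and $R_i=1/r_i$.
\end{proof}

\subsection{$\Lambda$-tangents}

Following \cite{CGTW}, put $T^\Lambda_{a,r}=\Lambda(a)^{-1}\circ T_{a,r}$, and define $\Tan_\Lambda(\mu,a)$ by using $T^\Lambda_{a,r}$ in place of $T_{a,r}$. Directly from the definition,
\begin{equation}\label{e:ltan}
\Tan_\Lambda(\mu,a)=\{\Lambda(a)^{-1}[\nu]:\nu\in\Tan(\mu,a)\}=\Tan\big(T^\Lambda_{a,1}[\mu],0\big).
\end{equation}
An invertible linear map $L$ preserves each $\cM_{n,d}$. It also takes hereditary families to hereditary families, because $L\circ T_{x,r}=T_{Lx,r}\circ L$. Hence
\begin{equation}\label{e:transfer}
\Tan_\Lambda(\mu,a)\subset\cM_{n,d}\iff\Tan(\mu,a)\subset\cM_{n,d},
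\end{equation}
the same holds with $\cM_n$, and $\Tan_\Lambda(\mu,a)$ is hereditary for $\mu$-a.e.\ $a$.

\subsection{Rectifiable measures}

A Radon measure $\mu$ is \emph{$m$-rectifiable} if $\mu\ll\cH^m$ and $\mu$ is carried by countably many Lipschitz images of $\R^m$. We use two known facts about such measures.

\begin{theorem}[{\cite[Theorem 4.8]{DL08}}]\label{t:blowup}
If $\mu$ is $m$-rectifiable, then for $\mu$-a.e.\ $a$ there are $\theta\in(0,\infty)$ and an $m$-dimensional linear subspace $V$ such that
\begin{equation}\label{e:blowup}
r^{-m}T_{a,r}[\mu]\wto\theta\,\cH^m\restr V\qquad\text{as }r\downarrow0.
\end{equation}
\end{theorem}

The unit sphere of any norm is null for $\cH^m\restr V$, since the dilates of that sphere are disjoint.

\begin{theorem}[{\cite[Corollary 1.6]{Mas13}}]\label{t:fixedkernel}
Let $\mu$ be a finite $m$-rectifiable measure, and let $K\in C^2(\R^n\setminus\{0\})$ be odd and homogeneous of degree $-m$. Then
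$$
S_\epsilon K(x):=\int_{|y-x|\ge\epsilon}K(y-x)\,d\mu(y)
$$
has a finite limit as $\epsilon\downarrow0$ for $\mu$-a.e.\ $x$. The exceptional set may depend on $K$.
\end{theorem}

The cited statement gives convergence $\cH^m$-a.e.\ on each rectifiable set of finite $\cH^m$ measure. This suffices because countably many such sets carry $\mu$, and $\mu\ll\cH^m$. The case $m=n$ is the theorem of Calder\'on and Zygmund. For smooth kernels see \cite[Chapter 20]{Mat95b}.

\section{Rectifiability from densities}

\begin{proof}[Proof of Theorem \ref{t:density}]
Suppose that $\mu$ is $m$-rectifiable and that \eqref{e:blowup} holds at $a$. Then
$$
r^{-m}\mu(B_\Lambda(a,r))\to\theta\,\cH^m(V\cap\Lambda(a)B_1)\in(0,\infty),
$$
and every element of $\Tan(\mu,a)$ is a multiple of $\cH^m\restr V$. This gives (i) and, by \eqref{e:transfer}, (ii). Clearly (i) implies (iv) and (ii) implies (iii). By \eqref{e:transfer} and Theorem \ref{t:preiss}(b), condition (iii) implies rectifiability.

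It remains to assume (iv). Regard each $L\in GL(n,\Q)$ as a constant map, and consider the Borel set
$$
E_L=\{a:\theta^{m,*}_L(\mu,a)<(1+\delta_n)\,\theta^m_{L,*}(\mu,a)\}.
$$
Let (iv) hold at $a$, and let $\lambda>1$. A rational $L$ close enough to $\Lambda(a)$ satisfies
$$
B_\Lambda(a,r/\lambda)\subset B_L(a,r)\subset B_\Lambda(a,\lambda r)\qquad\text{for all }r>0.
$$
Passing from $\Lambda(a)$ to $L$ therefore increases the ratio of the upper to the lower density by a factor of at most $\lambda^{2m}$. For $\lambda$ close to $1$ we get $a\in E_L$. So the countably many sets $E_L$ cover $\mu$-almost all of $\R^n$.

The upper density of $\mu$ is finite on $E_L$. By the Lebesgue--Besicovitch density theorem, at $\mu$-a.e.\ $a\in E_L$,
$$
\mu(B(a,r)\setminus E_L)=o\big(\mu(B(a,r))\big)=o(r^m).
$$
At such points $\mu\restr E_L$ has the same upper and lower $L$-densities as $\mu$. These are the Euclidean densities of $L^{-1}[\mu\restr E_L]$ at $L^{-1}a$. By Theorem \ref{t:preiss}(a) this image measure is $m$-rectifiable. Hence so is each $\mu\restr E_L$, and so is $\mu$.
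\end{proof}

\section{Principal values and rectifiability}

Section \ref{s:exist} proves that principal values exist on rectifiable measures. Section \ref{s:sym} shows that a hereditary family of symmetric tangent measures is flat, and Section \ref{s:end} combines the two results.

\subsection{Proof of Theorem \ref{t:exist}}\label{s:exist}

Working with components, we may take $K$ to be real valued.

\smallskip
\noindent\emph{Step 1: The set $A$.} For $k\in I:=\Z^n\setminus\{0\}$ and a bounded real sequence $t=(t_k)_{k\in I}$, put
$$
\Phi_k(z)=|k|^{-n-3}\,|z|^{-m}\sin\frac{k\cdot z}{|z|},\qquad \Phi^t=\sum_{k\in I}t_k\Phi_k.
$$
The derivatives of $\Phi_k$ of order at most two are $O(|k|^{-n-1})$ on compact subsets of $\R^n\setminus\{0\}$. Thus $\Phi^t$ is $C^2$, odd and homogeneous of degree $-m$.

Let $\Prob$ be the product of Lebesgue measures on $\Omega=[0,1)^I$, and let
$$
G=\{(x,t)\in\R^n\times\Omega: S_\epsilon\Phi^t(x)\text{ has a finite limit as }\epsilon\downarrow0\}.
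$$
This is a Borel set, because $S_\epsilon\Phi^t(x)=\sum_kt_kS_\epsilon\Phi_k(x)$ is Borel in $(x,t)$ and left-continuous in $\epsilon$. By Theorem \ref{t:fixedkernel}, for each $t$ we have $(x,t)\in G$ for $\mu$-a.e.\ $x$. By Fubini's theorem, for $\mu$-a.e.\ $x$ the section $G_x=\{t:(x,t)\in G\}$ has $\Prob(G_x)=1$. Let $A$ be the set of those $x$ at which, in addition, \eqref{e:blowup} holds. Then $\mu(\R^n\setminus A)=0$.

\smallskip
\noindent\emph{Step 2: All kernels.} Fix $x\in A$ and a kernel $K$ as in the theorem. Let $\chi$ be a smooth radial function, supported in $\{1/2\le|z|\le2\}$ and equal to $1$ on the unit sphere. The function $\chi K$ is odd, of class $C^{2n+4}$, and compactly supported in $(-\pi,\pi)^n$. Its Fourier series on that cube is therefore $\sum_{k\in I}c_k\sin(k\cdot z)$, with $c_k=O(|k|^{-2n-4})$. Restricting to the unit sphere and using homogeneity, we obtain
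$$
K=\Phi^h,\qquad h_k=|k|^{n+3}c_k=O(|k|^{-n-1}).
$$
After multiplying $K$ by a small positive constant, we may assume $\sum_k|h_k|<1$.

Define $\rho:\Omega\to\Omega$ by $\rho(t)_k=t_k+h_k \bmod 1$. This map preserves $\Prob$, and
$$
\Prob\{t:\rho(t)\ne t+h\}\le\sum_k\Prob\{t:t_k+h_k\notin[0,1)\}=\sum_k|h_k|<1.
$$
Since $G_x\cap\rho^{-1}(G_x)$ has full measure, it contains some $t$ with $\rho(t)=t+h$. Both $t$ and $t+h$ then lie in $G_x$, so
$$
S_\epsilon K(x)=S_\epsilon\Phi^{t+h}(x)-S_\epsilon\Phi^t(x)
$$
has a finite limit.

\smallskip
\noindent\emph{Step 3: All norms.} Given a norm $\|\cdot\|$, put $g(z)=K(z)\big(\mathbf 1_{\{\|z\|\ge1\}}-\mathbf 1_{\{|z|\ge1\}}\big)$. This function is bounded, odd, compactly supported, and continuous off the two unit spheres. By homogeneity and \eqref{e:blowup},
$$
\int_{\|y-x\|\ge\epsilon}K(y-x)\,d\mu(y)-S_\epsilon K(x)
=\epsilon^{-m}\int g\,dT_{x,\epsilon}[\mu]\longrightarrow\theta\int_Vg\,d\cH^m=0.
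$$
This completes the proof. \qed

\subsection{Symmetric measures}\label{s:sym}

We say that $x$ is a \emph{point of symmetry} of $\nu$ if
$$
\int(y-x)\,g(|y-x|)\,d\nu(y)=0
$$
for every Borel function $g$ for which the integrand is $\nu$-integrable. Let $\cS$ be the family of nonzero Radon measures $\nu$ for which the origin and all points of $\spt\nu$ are points of symmetry. We do not require $0\in\spt\nu$. Write
$$
V_\nu=\Span(\spt\nu).
$$
The first lemma bounds the dimension of $V_\nu$ by the growth of $\nu$.

\begin{lemma}\label{l:trace}
If $\nu\in\cS$ has growth $\tau>0$, then $\dim V_\nu\le\tau$.
\end{lemma}

\begin{proof}
Let $k=\tau+1$ and
$$
\varphi(z)=(1+|z|^2)^{-k},\qquad F(z)=\varphi(z)\,z,\qquad P(z)=\frac{2k\,z\otimes z}{1+|z|^2}.
$$
Then $DF=\varphi\,(\Id-P)$ and $-z\cdot\nabla\varphi=\varphi\tr P$. Moreover $|D^2F|\le C\varphi$, and $\varphi$ changes by at most a bounded factor on any ball of radius one. Taylor's formula gives
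\begin{equation}\label{e:taylor}
\big|F(z)-F(z-h)-\varphi(z)(\Id-P(z))h\big|\le C|h|^2\varphi(z)\qquad\text{for }|h|\le1.
\end{equation}
For $R\ge1$ put
$$
H(R)=\int\varphi(y/R)\,d\nu(y),\qquad A_R=\frac1{H(R)}\int P(y/R)\,\varphi(y/R)\,d\nu(y).
$$
Summing over dyadic annuli shows that $0<H(R)\le CR^\tau$, and that every translate of $F(\cdot/R)$ is $\nu$-integrable. The matrix $A_R$ is positive semidefinite, and
$$
\tr A_R=\frac{RH'(R)}{H(R)}.
$$
The bound on $H$ forces $\liminf_{R\to\infty}\tr A_R\le\tau$. So along some sequence $R_j\to\infty$, the matrices $A_{R_j}$ converge to a positive semidefinite matrix $A_\infty$ with $\tr A_\infty\le\tau$.

Let $x\in\spt\nu$ and $R\ge\max\{1,|x|\}$. Since $0$ and $x$ are points of symmetry,
$$
\int F(y/R)\,d\nu(y)=\int F((y-x)/R)\,d\nu(y)=0.
$$
Integrate \eqref{e:taylor} with $z=y/R$ and $h=x/R$, and multiply by $R/H(R)$. This gives
$$
|x-A_Rx|\le C|x|^2/R.
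$$
Hence $A_\infty x=x$. Thus $A_\infty$ is the identity on $V_\nu$, and $\dim V_\nu\le\tr A_\infty\le\tau$.
\end{proof}

The second lemma lowers the dimension whenever the measure is not flat.

\begin{lemma}\label{l:drop}
Let $\nu\in\cS$ have polynomial growth. Either $\nu\in\cM_{n,\dim V_\nu}$, or there are $x\in\spt\nu$ and $\nu'\in\Tan(\nu,x)$ of polynomial growth with $\dim V_{\nu'}<\dim V_\nu$.
\end{lemma}

\begin{proof}
If $V_\nu=\{0\}$, then $\nu\in\cM_{n,0}$. Otherwise we work in the Euclidean space $V=V_\nu$, and take all derivatives along $V$. The function
$$
u(x)=\int e^{-|y-x|^2}\,d\nu(y),\qquad x\in V,
$$
is real analytic, and $\nabla u=0$ on $\spt\nu$ by symmetry.

Suppose that $u$ is constant. The Fourier transform of the Gaussian is smooth and nowhere zero, so the Fourier transform of the tempered distribution $\nu$ is a multiple of $\delta_0$. Hence $\nu$ is a multiple of Lebesgue measure on $V$.

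Suppose that $u$ is not constant. By analyticity there is a largest $k\ge1$ such that all partial derivatives of $u$ of orders $1,\dots,k$ vanish on $\spt\nu$. So some partial derivative $f$ of order $k$ vanishes on $\spt\nu$, while $\nabla f\ne0$ on a nonempty relatively open subset of $\spt\nu$. That subset has positive $\nu$ measure. Also $\theta^n_*(\nu,x)>0$ for $\nu$-a.e.\ $x$, because the derivative of Lebesgue measure with respect to $\nu$ is finite $\nu$-a.e. We can therefore choose $x\in\spt\nu$ with $\nabla f(x)\ne0$ and $\theta^n_*(\nu,x)>0$.

Lemma \ref{l:poly} gives $\nu'\in\Tan(\nu,x)$ of polynomial growth. Every $z\in\spt\nu'$ is a limit of points $(x_i-x)/r_i$ with $x_i\in\spt\nu$ and $r_i\to0$. Since $f(x_i)=f(x)=0$, we get $\nabla f(x)\cdot z=0$. So $V_{\nu'}$ lies in a hyperplane of $V$.
\end{proof}

\begin{proposition}\label{p:flat}
Let $\sigma$ be a Radon measure with $\theta^m_*(\sigma,0)>0$. If $\cT=\Tan(\sigma,0)$ is hereditary and contained in $\cS$, then $\cT\subset\cM_{n,d}$ for some $d$.
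\end{proposition}

\begin{proof}
By Lemma \ref{l:poly}, $\cT$ contains measures of polynomial growth. Let $d$ be the least value of $\dim V_\nu$ among them, and put $\tau=d+\frac12$. Since $\cT$ is hereditary, Lemma \ref{l:drop} shows that every minimizer lies in $\cM_{n,d}$. By Lemma \ref{l:trace}, every $\nu\in\cT$ of growth $\tau$ is a minimizer. Thus $\cT\cap\cM_{n,d}\neq\emptyset$, and
\begin{equation}\label{e:gap}
\nu\in\cT\text{ has growth }\tau\quad\Longrightarrow\quad\nu\in\cM_{n,d}.
\end{equation}
It remains to show that every $\nu\in\cT$ has growth $\tau$.

Call a radius $r$ \emph{good} if $\sigma(B_{2r})\le2^\tau\sigma(B_r)$, and \emph{bad} otherwise. A measure in $\cM_{n,d}$ has doubling ratio $2^d<2^\tau$ at the origin, and gives no mass to spheres centered there. Therefore
\begin{equation}\label{e:good}
\begin{gathered}
\text{if }c_iT_{0,r_i}[\sigma]\wto\nu\in\cM_{n,d}\text{ and }j\in\Z,\\
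\text{then }2^jr_i\text{ is good for all large }i.
\end{gathered}
\end{equation}
Since $\cT\cap\cM_{n,d}\ne\emptyset$, passing to a subsequence gives radii $r_i\to0$ such that $r_i,2r_i,\dots,2^ir_i$ are all good.

We claim that for some $i$ all the radii $2^{-j}r_i$, $j\ge1$, are good. If not, let $s_i/2$ be the largest bad one. Then $s_i\le r_i$, and $s_i,2s_i,\dots,2^is_i$ are good. Hence
$$
\sigma(B_{Rs_i})\le(2R)^\tau\sigma(B_{s_i})\qquad\text{for }1\le R\le2^i.
$$
This is \eqref{e:compact}, so a subsequence of $T_{0,s_i}[\sigma]/\sigma(B_{s_i})$ converges to some $\nu\in\cT$ of growth $\tau$. By \eqref{e:gap}, $\nu\in\cM_{n,d}$. By \eqref{e:good} with $j=-1$, the radius $s_i/2$ is good for large $i$ in that subsequence. This contradiction proves the claim.

Let $\rho$ be the radius $r_i$ given by the claim. Rounding radii to the form $2^{-j}\rho$, we obtain
$$
\sigma(B_{Rr})\le(4R)^\tau\sigma(B_r)\qquad\text{whenever }R\ge1\text{ and }0<Rr\le\rho.
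$$
In the limit, every $\nu\in\cT$ satisfies $\nu(\{|y|<R\})\le(4R)^\tau\nu(B_1)$ for all $R\ge1$. So $\nu$ has growth $\tau$, and \eqref{e:gap} finishes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{t:flat} and \ref{t:pv}}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Condition \eqref{e:pv} implies \eqref{e:annuli} by the Cauchy criterion. So at $\mu$-a.e.\ $a$ we have \eqref{e:annuli}, $\theta^m_*(\mu,a)>0$, and $\cT=\Tan_\Lambda(\mu,a)$ is hereditary. Fix such a point and put $\sigma=T^\Lambda_{a,1}[\mu]$. Then $\theta^m_*(\sigma,0)>0$, and $\cT=\Tan(\sigma,0)$ by \eqref{e:ltan}. Condition \eqref{e:annuli} becomes
$$
\lim_{\epsilon\downarrow0}\int_{\epsilon r\le|z|\le\epsilon R}\frac{z}{|z|^{m+1}}\,d\sigma(z)=0\qquad\text{for all }0<r<R<\infty.
$$

Let $\nu=\lim_ic_iT_{0,r_i}[\sigma]\in\cT$. Since $\limsup_ic_i\sigma(B_{r_i})\le\nu(B_1)$ and $\theta^m_*(\sigma,0)>0$, the numbers $c_ir_i^m$ are bounded. If $\nu$ gives no mass to the spheres of radii $r$ and $R$, then
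$$
\int_{r\le|z|\le R}\frac{z}{|z|^{m+1}}\,d\nu(z)=\lim_{i\to\infty}c_ir_i^m\int_{r_ir\le|z|\le r_iR}\frac{z}{|z|^{m+1}}\,d\sigma(z)=0.
$$
Only countably many radii are excluded. So the image of the vector measure $z|z|^{-m-1}\,d\nu(z)$ under $z\mapsto|z|$ vanishes on $(0,\infty)$, which means that $0$ is a point of symmetry of $\nu$.

For $x\in\spt\nu$ the same conclusion applies to $T_{x,1}[\nu]\in\cT$, so $x$ is also a point of symmetry of $\nu$. Thus $\cT\subset\cS$. Proposition \ref{p:flat} and \eqref{e:transfer} give $\Tan(\mu,a)\subset\cM_{n,d}$ for some $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pv}]
If (1) holds, apply Theorem \ref{t:exist} at each $x\in A$ with the kernel $K_x$ and the norm $\|\cdot\|_x$. This gives (2). The Cauchy criterion shows that (2) implies (3). If (3) holds, then $\Tan(\mu,x)\subset\cM_n$ for $\mu$-a.e.\ $x$ by Theorem \ref{t:flat}, and Theorem \ref{t:preiss}(b) gives (1).
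\end{proof}

\end{document}
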